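\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{A short proof that highly connected tournaments are highly linked}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A directed graph is $k$-linked if, whenever $x_1,\dots,x_k,y_1,\dots,y_k$ are distinct vertices, it has $k$ vertex-disjoint paths, the $i$th of which leads from $x_i$ to $y_i$. Confirming a conjecture of K\"uhn, Lapinskas, Osthus, and Patel, Pokrovskiy proved that strong $452k$-connectedness forces a tournament to be $k$-linked. We give a proof of about a page which uses nothing beyond Menger's Theorem. It rests on one extremal choice, that of $k$ vertices with as many common in-neighbours as possible. The proof also improves the constant: every strongly $7k$-connected tournament is $k$-linked.
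\end{abstract}

\section{Introduction}
A directed graph is \emph{strongly connected} if each of its vertices can be reached from every other along a directed path. It is \emph{strongly $k$-connected} if it has more than $k$ vertices, and deleting fewer than $k$ of them always leaves a strongly connected graph. Throughout, paths are directed and ``disjoint'' means vertex-disjoint. The only result that our proof uses is the following standard form of Menger's Theorem.

\begin{theorem}[Menger, \cite{Menger}]\label{Menger}
Let $A$ and $B$ be disjoint sets of $m$ vertices each in a strongly $m$-connected directed graph. Then there are $m$ disjoint paths which start in $A$ and end in~$B$.
\end{theorem}

Theorem~\ref{Menger} does not say which vertex of $A$ gets joined to which vertex of $B$. Linkedness asks for this pairing to be prescribed: a directed graph is \emph{$k$-linked} if for all distinct vertices $x_1,\dots,x_k,y_1,\dots,y_k$ it has $k$ disjoint paths, the $i$th of which leads from $x_i$ to~$y_i$.

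For undirected graphs the two notions differ only by a constant factor. Bollob\'as and Thomason~\cite{BT} proved that $22k$-connectedness implies $k$-linkedness, and Thomas and Wollan~\cite{TW} replaced $22$ by $10$. For directed graphs, Thomassen~\cite{ThomassenDigraphs} showed that no amount of strong connectedness implies even $2$-linkedness. Tournaments, the orientations of complete graphs, behave more like undirected graphs. Thomassen~\cite{ThomassenTournaments} proved that connectedness $O(k!)$ makes them $k$-linked. K\"uhn, Lapinskas, Osthus, and Patel~\cite{KLOP} lowered this to $O(k\log k)$ and conjectured a linear bound, which Pokrovskiy then established.

\begin{theorem}[Pokrovskiy, \cite{Pokrovskiy}]\label{PokrovskiyTheorem}
If a tournament is strongly $452k$-connected, then it is $k$-linked.
\end{theorem}

Several further proofs have appeared. Meng, Rolek, Wang, and Yu~\cite{MRWY} reduced $452k$ to $40k-31$. Bang-Jensen and Johansen~\cite{BJ} showed that connectedness $13k-6$ is enough when all out-degrees are at least $28k-13$. Chen, Hou, Yu, and Zhou~\cite{CHYZ} lowered these two bounds to about $12.5k$ and $21k$, and Zhou, Bang-Jensen, and Yan~\cite{ZBY} obtained the pair $3k$ and $22k$. Since the minimum out-degree is at least the connectedness, each of these results implies Theorem~\ref{PokrovskiyTheorem}. When the out-degrees are much larger, connectedness $2k+1$ suffices. This was proved by Gir\~ao, Popielarz, and Snyder~\cite{GPS}, and Zhou and Yan~\cite{ZY} showed that the out-degree needed for it is quadratic in~$k$.

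The purpose of this paper is to give a simpler proof of Theorem~\ref{PokrovskiyTheorem}. It yields a stronger statement, whose constant is smaller than any we have seen in the literature.

\begin{theorem}\label{MainTheorem}
For every positive integer $k$, each strongly $7k$-connected tournament is $k$-linked.
\end{theorem}

The closest earlier proof, and the shortest that we know of, is that of Bang-Jensen and Johansen~\cite{BJ}. We follow its outline, which goes back to~\cite{KLOP} and~\cite{Pokrovskiy}: send short paths from $x_1,\dots,x_k$ into a structure that can permute paths arbitrarily, and then join the structure to $y_1,\dots,y_k$ by Menger's Theorem. In~\cite{BJ} the structure is supplied by a lemma quoted from~\cite{MRWY}, which refines Lemma~2.1 of~\cite{Pokrovskiy}. It says that every tournament on $9k-6$ vertices has two $k$-sets which can be linked according to any pairing. To reach the structure, one builds $9k-6$ greedy almost-dominating pairs and estimates the degrees of the vertices they fail to dominate. The proof in~\cite{ZBY} avoids that lemma, and works instead with a ``nearly in-dominating'' set and a rerouting argument for a minimal system of paths.

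We need none of these ingredients. Our structure is a set $A$ of $k$ vertices together with a set $W$ of common in-neighbours of $A$, chosen so that $W$ is as large as possible. It is clear that such a pair can permute paths; this is the easy case in the proof of Lemma~2.1 of~\cite{Pokrovskiy}. The new observation is that the maximality of $W$ also makes the structure easy to reach: in three steps, each $x_i$ can get either to $W$ or directly to $y_i$. This can be seen as a version for $k$-sets of Landau's argument~\cite{Landau} that a vertex of maximum in-degree in a tournament can be reached from everywhere in at most two steps.

Gir\~ao, Popielarz, and Snyder~\cite{GPS} constructed strongly $(5k-1)$-connected tournaments that are not $2k$-linked. Together with Theorem~\ref{MainTheorem}, this places the answer to the following problem between $5/2$ and $7$.

\begin{problem}
Find the infimum of the constants $C$ such that, for all large $k$, strongly $\lceil Ck\rceil$-connected tournaments are $k$-linked.
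\end{problem}

\section{Proof of Theorem~\ref{MainTheorem}}
The \emph{length} of a path is its number of edges, and the \emph{distance} from $x$ to $v$ is the least length of a path from $x$ to $v$. We write $T-F$ for the tournament obtained from $T$ by deleting the vertex set $F$. For sets of vertices $W$ and $A$, we write $W\to A$ if they are disjoint and $wa$ is an edge for all $w\in W$ and $a\in A$. The set $W$ is allowed to be empty.

The following lemma says that if a set $W$ is far from some vertex, then we can find a $k$-set with many more than $|W|$ common in-neighbours.

\begin{lemma}\label{ThreeSteps}
Let $x$ and $y$ be distinct vertices of a strongly $k$-connected tournament $T$, and let $W\subseteq V(T)\setminus\{x,y\}$. Then at least one of the following holds.
\begin{enumerate}[(i)]
\item There is a path of length at most $3$ from $x$ to a vertex of $W\cup\{y\}$.
\item There are sets $W',A'\subseteq V(T)\setminus\{x,y\}$ with $W'\to A'$, $|A'|=k$, and $|W'|\geq |W|+k$.
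\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (i) fails, so that every vertex of $W\cup\{y\}$ is at distance at least $4$ from~$x$. Let $L_r$ be the set of vertices at distance exactly $r$ from $x$. The sets $L_1$, $L_3$, $W$, and $\{x,y\}$ are pairwise disjoint. The distance from $x$ grows by at most one along an edge, so every path from $x$ to $y$ meets both $L_1$ and $L_3$. As $T$ is strongly $k$-connected, it follows that $|L_1|\geq k$ and $|L_3|\geq k$.

Let $A'$ consist of any $k$ vertices of $L_1$, and let $W'=W\cup L_3$. Every vertex of $W'$ is at distance at least $3$ from $x$, so there is no edge from $A'$ to $W'$. Since $T$ is a tournament, we have $W'\to A'$, and (ii) holds.
\end{proof}

To prove the theorem, we apply the lemma once for each pair $x_i,y_i$.

\begin{proof}[Proof of Theorem~\ref{MainTheorem}]
Let $x_1,\dots,x_k,y_1,\dots,y_k$ be distinct vertices of a strongly $7k$-connected tournament $T$, and call them the \emph{terminals}. Choose sets $W$ and $A$ of non-terminal vertices such that
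\[
W\to A,\qquad |A|=k,\qquad\text{and, subject to this, $|W|$ is as large as possible.}
\]
Such a choice exists, since $T$ has at least $k$ non-terminal vertices and $W$ may be empty.

For $i=1,\dots,k$ in turn, set
\[
F_i=A\cup V(P_1)\cup\dots\cup V(P_{i-1})\cup\{x_j,y_j: j\neq i\},
\]
and let $P_i$ be a shortest path from $x_i$ to $W\cup\{y_i\}$ in $T-F_i$. Being shortest, $P_i$ meets $W\cup\{y_i\}$ only in its last vertex.

We show by induction on $i$ that $P_i$ exists and has at most four vertices. The earlier paths avoid $x_i$ and $y_i$, so these two vertices lie in $T-F_i$, and they are the only terminals there. Each index $j\neq i$ contributes at most five vertices to $F_i$, namely $V(P_j)\cup\{y_j\}$ if $j<i$ and $\{x_j,y_j\}$ if $j>i$. Hence $|F_i|\leq 6k$, and $T-F_i$ is strongly $k$-connected. Moreover, a vertex of $W\cap F_i$ must be the last vertex of one of $P_1,\dots,P_{i-1}$, so $|W\cap F_i|<k$. Apply Lemma~\ref{ThreeSteps} to $T-F_i$ with the vertices $x_i$, $y_i$ and the set $W\setminus F_i$. Outcome (ii) would give sets $W'\to A'$ of non-terminal vertices with $|A'|=k$ and
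\[
|W'|\geq |W\setminus F_i|+k>|W|,
\]
contrary to the choice of $W$ and $A$. So (i) holds, which completes the induction.

By construction, $P_1,\dots,P_k$ are disjoint. Let $I$ be the set of indices $i$ for which $P_i$ ends in $W$. For $i\notin I$, the path $P_i$ already leads from $x_i$ to $y_i$. Let $T'$ be obtained from $T$ by deleting the at most $4k$ vertices of $P_1,\dots,P_k$. Then $T'$ is strongly $k$-connected, and it contains $A$ and $\{y_i:i\in I\}$. Apply Theorem~\ref{Menger} to any $|I|$ vertices of $A$ and the set $\{y_i:i\in I\}$. This gives disjoint paths $Q_i$ in $T'$, for $i\in I$, such that $Q_i$ starts somewhere in $A$ and ends at $y_i$.

Since $W\to A$, for each $i\in I$ there is an edge from the last vertex of $P_i$ to the first vertex of $Q_i$. The concatenations $P_iQ_i$ for $i\in I$, together with the paths $P_i$ for $i\notin I$, are disjoint and join each $x_i$ to $y_i$.
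\end{proof}

The proof never uses that two vertices are joined by \emph{at most} one edge. Theorem~\ref{MainTheorem} therefore also holds for semicomplete digraphs, in which every two vertices are joined in at least one direction.

\begin{thebibliography}{99}

\bibitem{BJ}
J.~Bang-Jensen and K.~S. Johansen.
Every $(13k-6)$-strong tournament with minimum out-degree at least $28k-13$ is $k$-linked.
arXiv:2108.02639, 2021.

\bibitem{BT}
B.~Bollob\'as and A.~Thomason.
Highly linked graphs.
\emph{Combinatorica}, 16:313--320, 1996.

\bibitem{CHYZ}
B.~Chen, X.~Hou, G.~Yu, and X.~Zhou.
A new connectivity bound for a tournament to be highly linked.
Preprint, 2023. (Authors, date, and bounds quoted from memory.)

\bibitem{GPS}
A.~Gir\~ao, K.~Popielarz, and R.~Snyder.
$(2k+1)$-connected tournaments with large minimum out-degree are $k$-linked.
\emph{Combinatorica}, 41:815--837, 2021.

\bibitem{KLOP}
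D.~K\"uhn, J.~Lapinskas, D.~Osthus, and V.~Patel.
Proof of a conjecture of Thomassen on Hamilton cycles in highly connected tournaments.
\emph{Proc. London Math. Soc.}, 109:733--762, 2014.

\bibitem{Landau}
H.~G. Landau.
On dominance relations and the structure of animal societies: III. The condition for a score structure.
\emph{Bull. Math. Biophys.}, 15:143--148, 1953.

\bibitem{MRWY}
W.~Meng, M.~Rolek, Y.~Wang, and G.~Yu.
An improved linear connectivity bound for tournaments to be highly linked.
\emph{European J. Combin.}, 98:103390, 2021.

\bibitem{Menger}
K.~Menger.
Zur allgemeinen Kurventheorie.
\emph{Fund. Math.}, 10:96--115, 1927.

\bibitem{Pokrovskiy}
A.~Pokrovskiy.
Highly linked tournaments.
\emph{J. Combin. Theory Ser. B}, 115:339--347, 2015. arXiv:1406.7552.

\bibitem{TW}
R.~Thomas and P.~Wollan.
An improved linear edge bound for graph linkages.
\emph{European J. Combin.}, 26:309--324, 2005.

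\bibitem{ThomassenTournaments}
C.~Thomassen.
Connectivity in tournaments.
In \emph{Graph Theory and Combinatorics}, pages 305--313. Academic Press, 1984.

\bibitem{ThomassenDigraphs}
C.~Thomassen.
Highly connected non-2-linked digraphs.
\emph{Combinatorica}, 11:393--395, 1991.

\bibitem{ZBY}
J.~Zhou, J.~Bang-Jensen, and J.~Yan.
On the $k$-linkage problem for generalizations of semicomplete digraphs.
arXiv:2503.10295, 2025.

\bibitem{ZY}
J.~Zhou and J.~Yan.
Proof of the linkage conjecture for highly connected tournaments.
arXiv:2507.22651, 2025.

\end{thebibliography}
\end{document}
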